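\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}

\title{Fractional Clique Decompositions of Partite Graphs with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montgomery conjectured that a $K_r$-divisible $r$-partite graph with classes of size $n$ and partite minimum degree at least $(1-1/(r+1))n$ has a fractional $K_r$-decomposition. Delcourt, Henderson, Lesgourgues and Postle disproved this for every $r\geq 4$. We find sharp thresholds when the missing edges are confined to disjoint blocks. If the blocks are holes, then the conjectured bound is correct for all $r$ and $n$, and is best possible. If the blocks may contain any divisible graphs of maximum partite degree at most $n/(r+5)$, then the threshold is $(1-(2\sqrt2-2+o(1))/r)n$, so the known counterexamples are asymptotically optimal in this class. Both results come from a theorem on pairwise independent events. The threshold for general graphs is not determined here.
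\end{abstract}

\maketitle

\section{Introduction}

Steiner systems and sets of mutually orthogonal latin squares can both be described as \emph{$K_r$-decompositions}, that is, as partitions of the edges of a graph into cliques with $r$ vertices. The graph is complete in the first case and complete $r$-partite in the second. To complete a partial design, or to build one with prescribed holes, we need such a partition after some edges have been deleted. Iterative absorption~\cite{BKLO,BKLOT,GKLMO} has largely reduced the minimum degree form of this problem to its linear relaxation. Here we seek a \emph{fractional $K_r$-decomposition}: non-negative weights on the $r$-cliques such that the cliques containing any one edge have total weight~$1$.

A conjecture going back to Nash-Williams for $r=3$, and to Gustavsson~\cite{Gus} in general, predicted that minimum degree $(1-1/(r+1))n$ is enough in an $n$-vertex graph. Delcourt and Postle~\cite{DP} recently proved the case $r=3$. For general $r$, Montgomery~\cite{Mon19} showed that $(1-1/100r)n$ is enough for a fractional decomposition.

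Now let $G$ be $r$-partite with classes $V_1,\ldots,V_r$, each of size $n$. Write $\hat\delta(G)$ for the least number of neighbours that a vertex has in a class other than its own. Call $G$ \emph{$K_r$-divisible} if each vertex has equally many neighbours in all of the other classes. This is necessary for a fractional $K_r$-decomposition. Montgomery~\cite{Mon17} proved that it is sufficient when $\hat\delta(G)\geq(1-1/10^6r^3)n$. Better bounds for $r=3$ are given in~\cite{ABLP,BD,HC}. Following a conjecture of Barber, K\"uhn, Lo, Osthus and Taylor~\cite{BKLOT}, Montgomery also conjectured that, for large $n$, it is sufficient when
\begin{equation}\label{conjbound}
\hat\delta(G)\geq \Big(1-\frac1{r+1}\Big)n.
\end{equation}

Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} showed that both the partite and the non-partite conjectures fail for every $r\geq4$. Their counterexamples are \emph{joins}, formed by adding all the edges between several disjoint graphs. For large $r$ they show that the deficiency $1/(r+1)$ must be reduced to at most $(2\sqrt2-2+o(1))/r$. They leave open whether this value is optimal.

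In this paper we give sharp results for graphs with a join structure. The first concerns the case that is classical in design theory. A \emph{hole of order $b$} is a set with $b$ vertices in each class which spans no edges. If $G$ is complete $r$-partite apart from some disjoint holes, then a $K_r$-decomposition of $G$ is a set of $r-2$ incomplete mutually orthogonal latin squares with those holes. For such graphs,~\eqref{conjbound} says that each hole has order at most $n/(r+1)$, and we show that Montgomery's conjecture is true.

\begin{theorem}\label{holes}
Let $r\geq3$ and $n\geq 1$. Let $G$ be obtained from the complete $r$-partite graph with classes of size $n$ by creating any number of disjoint holes, each of order at most $n/(r+1)$. Then $G$ has a fractional $K_r$-decomposition.
\end{theorem}

In the non-partite setting we can allow arbitrary graphs in place of the holes.

\begin{theorem}\label{joins}
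Let $r\geq3$, and let the $n$-vertex graph $G$ be a join of graphs which each have at most $n/(r+1)$ vertices. Then $G$ has a fractional $K_r$-decomposition.
\end{theorem}

In particular, Theorem~\ref{joins} applies to the complete multipartite graphs whose decompositions are group divisible designs, with no regularity assumption on the group sizes. For every $r$, both theorems become false if $n/(r+1)$ is replaced by $\lceil n/(r+1)\rceil$ (see Proposition~\ref{sharpholes}). When $r=3$, Theorem~\ref{joins} is contained in the theorem of Delcourt and Postle. When $r\geq 4$, the examples in~\cite{DHLP} show that it cannot follow from any general minimum degree theorem.

To reach those examples we need larger pieces. A \emph{block structure} for $G$ is a partition of $V(G)$ into \emph{blocks} such that each block has the same number of vertices in every class, called its \emph{order}, and any two vertices in different classes and different blocks are adjacent. Suppose that $G$ is $K_r$-divisible. Then each vertex $x$ has the same number $g(x)$ of neighbours inside its own block in each of the other classes. It follows that a block $B$ spans the same number $e_B$ of edges between any two classes.

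\begin{theorem}\label{blocks}
Let $r\geq 3$, $n\geq 1$ and $t=n/(r+5)$. Let $G$ be a $K_r$-divisible $r$-partite graph with classes of size $n$ and a block structure in which $g(x)\leq t$ for each vertex $x$. If each block $B$, of order $b$ say, satisfies
\begin{equation}\label{count}
e_B\geq 2t(b-t),
\end{equation}
then $G$ has a fractional $K_r$-decomposition.
\end{theorem}

For blocks of order $O(n/r)$, the condition~\eqref{count} is also necessary up to an error of $O(n^2/r^3)$ (see Proposition~\ref{necessary}). Thus, to first order, a single edge count in each block is the only obstruction for these graphs. In terms of the minimum degree this gives the following.

\begin{corollary}\label{threshold}
Let $r\geq 3$. Let $G$ be a $K_r$-divisible $r$-partite graph with classes of size $n$ and a block structure in which $g(x)\leq n/(r+5)$ for each vertex $x$. If
\[
\hat\delta(G)\geq\Big(1-\frac{2\sqrt2-2}{r+5}\Big)n,
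\]
then $G$ has a fractional $K_r$-decomposition. For each $\e>0$, this is false for all large $r$ if $2\sqrt2-2$ is replaced by $2\sqrt2-2+\e$.
\end{corollary}

The second assertion is due to Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP}. The first shows that their construction cannot be improved asymptotically by varying the number or orders of the blocks, or the graphs inside them, while these graphs have maximum partite degree at most $n/(r+5)$. By the theorem of Haxell and R\"odl~\cite{HR} that integer and fractional packing numbers differ by $o(n^2)$, for fixed $r$ each of the results above also gives edge-disjoint $r$-cliques covering all but $o(n^2)$ edges.

We stress that we fall short of the general problem. Our results need a block structure, and they give no new bound for graphs without one. We return to this in Section~\ref{sec:limits}.

All of our decompositions come from the following theorem, which says that pairwise independence allows a sum to have almost no lower tail.

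\begin{theorem}\label{pairwise}
Let $k$ be an integer and let $p_1,\ldots,p_m\in[0,1]$ satisfy $\sum_i p_i\geq k+1$. Then there is a random set $X\subseteq[m]$, always of size at least $k$, such that $\P(i\in X)=p_i$ and $\P(i,j\in X)=p_ip_j$ for all distinct $i,j\in[m]$.
\end{theorem}

The closest earlier work that we know concerns tail bounds for pairwise independent events. Boros and Pr\'ekopa~\cite{BP} gave bounds from the first two moments. Ramachandra and Natarajan~\cite{RN} found the largest possible probability of a union, which covers the case $k=1$ of Theorem~\ref{pairwise}.

\subsection{Notation}
We write $[m]=\{1,\ldots,m\}$, and $\mathbf 1_A$ for the indicator of a set or event $A$. We identify a subset of $[m]$ with its indicator vector, and let $\mathbf e_1,\ldots,\mathbf e_m$ be the standard basis of $\R^m$. A polynomial is \emph{multilinear} if it is affine in each variable separately.

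\section{Proof Sketch}

Up to scaling, a fractional $K_r$-decomposition is a random $r$-clique which contains every edge with the same probability. We may allow the random clique to have more than $r$ vertices, since a larger clique can be decomposed symmetrically. The same is true in the partite setting, provided that we first choose abstract positions in the blocks and only afterwards assign them to classes.

Suppose that all the blocks are holes. The natural attempt is to select each hole independently, with probability proportional to its order. Every edge is then covered equally, but sometimes fewer than $r$ holes are selected. The weight on an edge depends on only two holes, so pairwise independence is enough. By Theorem~\ref{pairwise}, we can then select at least $r$ holes every time if the expected number selected is $r+1$. No probability may exceed $1$, and this gives the bound $n/(r+1)$.

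If a block contains edges, we take $0$, $1$ or $2$ vertices from it. The three probabilities are forced, and the hypotheses of Theorem~\ref{blocks} say exactly that they are non-negative.

To prove Theorem~\ref{pairwise} we pass to the dual problem. This approach to decompositions was used by Garaschuk~\cite{Gar} and by Delcourt and Postle~\cite{DP}. Rather than redistributing the dual weights, we fix them and choose the probabilities to make the violation as large as possible. The second order condition at this optimum lets us express the weights as squared Euclidean distances, as in Schoenberg's embedding theorem~\cite{Sch}. An exchange argument then gives a contradiction.

We prove Theorem~\ref{pairwise} in Section~\ref{sec:pairwise}, construct the decompositions in Section~\ref{sec:cliques}, and show that the bounds are sharp in Section~\ref{sec:sharp}.

\section{Pairwise independent events}\label{sec:pairwise}

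We begin with the exchange argument. We allow the inner product to be only positive semidefinite.

\begin{lemma}\label{exchange}
Let $J$ be a finite set and let $q_j\in(0,1)$, $j\in J$, have as their sum a positive integer $Q$. Let $z_j$, $j\in J$, be vectors in a real inner product space with $\sum_{j\in J}q_jz_j=0$. Then there is a set $Y\subseteq J$ with $|Y|=Q+1$ and
\[
\Big\|\sum_{j\in Y}z_j\Big\|^2\leq\sum_{j\in Y}\|z_j\|^2.
\]
\end{lemma}

\begin{proof}
As $Q<|J|$, there are subsets of $J$ of size $Q+1$. Among these, choose $Y$ to minimise the sum of $\langle z_i,z_j\rangle$ over all pairs $\{i,j\}\subseteq Y$. Put $p_j=1-q_j$ and
\[
u=\sum_{j\in Y}p_jz_j,\qquad v=\sum_{j\in Y}q_jz_j,\qquad s=u+v,\qquad M=\sum_{i\in J\setminus Y}q_i.
\]
Then $\sum_{i\in J\setminus Y}q_iz_i=-v$ and $\sum_{j\in Y}p_j=(Q+1)-(Q-M)=M+1$. It suffices to prove that
\begin{equation}\label{goal}
\|s\|^2\leq\sum_{j\in Y}p_j\|z_j\|^2.
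\end{equation}

If $M=0$, then $v=0$ and $\sum_{j\in Y}p_j=1$, so~\eqref{goal} holds by convexity. Suppose that $M>0$. For each $j\in Y$ and $i\in J\setminus Y$, replacing $j$ by $i$ does not improve $Y$, so
\[
\langle z_i,s-z_j\rangle\geq\langle z_j,s-z_j\rangle.
\]
Multiplying by $q_ip_j$ and summing over all such $i$ and $j$ gives
\[
-\langle v,(M+1)s-u\rangle\geq M\Big(\langle u,s\rangle-\sum_{j\in Y}p_j\|z_j\|^2\Big).
\]
Since $(M+1)s-u=Ms+v$, this rearranges to
\[
M\|s\|^2+\|v\|^2\leq M\sum_{j\in Y}p_j\|z_j\|^2,
\]
which implies~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairwise}]
Suppose that there is no such random set. Then the vector with coordinates $p_i$ and $p_ip_j$, $i<j$, lies outside the convex hull of the corresponding vectors for the sets of size at least $k$. A separating hyperplane gives a multilinear polynomial $F$ of degree at most $2$ with $F(p)<0$ and
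\begin{equation}\label{valid}
F(X)\geq0\quad\text{for every }X\subseteq[m]\text{ with }|X|\geq k.
\end{equation}
Replace $p$ by a point which minimises $F$ on $\{x\in[0,1]^m:\sum_ix_i\geq k+1\}$ and which, subject to this, makes $J=\{j:0<p_j<1\}$ as small as possible. We still have $F(p)<0$, so $J\neq\emptyset$ by~\eqref{valid}.

If $\sum_ip_i>k+1$, then for $j\in J$ we can move $p_j$ in either direction. As $F$ is affine in this coordinate, it must be constant in it, and raising $p_j$ to $1$ contradicts the choice of $J$. Therefore $\sum_ip_i=k+1$. Writing $q_j=1-p_j$ for $j\in J$, it follows that $Q=\sum_{j\in J}q_j$ is a positive integer.

For $\xi\in\R^J$, expand
\[
F(p+\xi)=F(p)+\sum_{j\in J}a_j\xi_j+W(\xi),\qquad\text{where }\ W(\xi)=\sum_{\{i,j\}\subseteq J}w_{ij}\xi_i\xi_j.
\]
Every small $\xi$ in the space $\mathcal Z=\{\xi\in\R^J:\sum_j\xi_j=0\}$ gives a feasible point. Hence all the $a_j$ equal a common value $a$, and $W$ is positive semidefinite on $\mathcal Z$. Give $\mathcal Z$ the inner product with $\|\xi\|^2=W(\xi)$, and let
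\[
z_j=\mathbf e_j-\frac1Q\sum_{i\in J}q_i\mathbf e_i\in\mathcal Z\qquad(j\in J).
\]
Then $\sum_jq_jz_j=0$, and $\|z_i-z_j\|^2=W(\mathbf e_i-\mathbf e_j)=-w_{ij}$ for distinct $i$ and $j$. Thus, for every $\xi\in\R^J$,
\begin{equation}\label{euclid}
W(\xi)=-\frac12\sum_{i,j\in J}\|z_i-z_j\|^2\xi_i\xi_j
=\Big\|\sum_j\xi_jz_j\Big\|^2-\Big(\sum_j\xi_j\Big)\Big(\sum_j\xi_j\|z_j\|^2\Big).
\end{equation}

For $Y\subseteq J$, let $X_Y=\{i:p_i=1\}\cup(J\setminus Y)$. This set equals $p+\xi$ with $\xi=q-\mathbf 1_Y$, and it has size $k+1+Q-|Y|$. Let $S=\sum_jq_j\|z_j\|^2$. By~\eqref{euclid},
\[
F(X_\emptyset)=F(p)+Qa-QS.
\]
Now take $Y$ from Lemma~\ref{exchange}. The coordinates of $q-\mathbf 1_Y$ sum to $-1$, so~\eqref{euclid} gives
\[
F(X_Y)=F(p)-a+S+\Big\|\sum_{j\in Y}z_j\Big\|^2-\sum_{j\in Y}\|z_j\|^2\leq F(p)-a+S.
\]
Therefore $F(X_\emptyset)+Q\,F(X_Y)\leq(Q+1)F(p)<0$. As $X_\emptyset$ and $X_Y$ both have size at least $k$, this contradicts~\eqref{valid}.
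\end{proof}

We also need a version for variables with three values.

\begin{lemma}\label{three}
Let $r$ be an integer, and let $\mu_1,\ldots,\mu_m$ be probability distributions on $\{0,1,2\}$ whose means sum to at least $r+5$. Then there are pairwise independent random variables $Z_1,\ldots,Z_m$ with these distributions such that $\sum_iZ_i\geq r$ always holds.
\end{lemma}

\begin{proof}
The distributions on $\{0,1,2\}$ with a given mean form a line segment, possibly a single point, whose ends are each supported on at most two values. Write each $\mu_i$ as a mixture of the ends of its segment, and choose an end at random accordingly, independently for each $i$.

Condition on these choices. We now need $Z_i=s_i+\ell_iY_i$, where $s_i$ is an integer, $\ell_i\in\{1,2\}$, and $Y_i\in\{0,1\}$ has a prescribed mean $p_i$. Here $\sum_i(s_i+\ell_ip_i)\geq r+5$. For $\ell\in\{1,2\}$, let $P_\ell$ be the sum of the $p_i$ with $\ell_i=\ell$. Apply Theorem~\ref{pairwise} to these probabilities with $k=\lfloor P_\ell\rfloor-1$, independently for the two values of $\ell$. The resulting $Y_i$ are pairwise independent, and those with $\ell_i=\ell$ always sum to more than $P_\ell-2$. Hence the integer $\sum_iZ_i$ is greater than $(r+5)-2-4$, and so is at least $r$.

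The conditional distribution of $Z_i$ depends only on the end chosen for $\mu_i$, and these choices are independent. Therefore, without the conditioning, the $Z_i$ are still pairwise independent and $Z_i$ has distribution $\mu_i$.
\end{proof}

\section{From blocks to cliques}\label{sec:cliques}

The next lemma turns the numbers of vertices to be taken from the blocks into a fractional decomposition. Its hypotheses imply that the three probabilities in~\eqref{law} are non-negative.

\begin{lemma}\label{assemble}
Let $r\geq 3$ and $t>0$. Let $G$ be a $K_r$-divisible $r$-partite graph on $(V_1,\ldots,V_r)$ with a block structure in which $g(x)\leq t$ for each vertex $x$. Suppose there are pairwise independent random variables $Z_B\in\{0,1,2\}$, one for each block $B$, such that $\sum_BZ_B\geq r$ always holds and, if $B$ has order $b$, then
\begin{equation}\label{law}
\P(Z_B=2)=\frac{e_B}{2t^2},\qquad
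\P(Z_B=1)=\frac{bt-e_B}{t^2},\qquad
\P(Z_B=0)=1-\frac bt+\frac{e_B}{2t^2}.
\end{equation}
Then $G$ has a fractional $K_r$-decomposition.
\end{lemma}

\begin{proof}
Give each block $B$ a set of $Z_B$ \emph{slots}, and let $N=\sum_BZ_B$. Assign the $r$ classes to distinct slots uniformly at random. Then, independently for each block $B$, of order $b$ say, choose vertices as follows.
\begin{itemize}
\item If $Z_B=1$ and the slot of $B$ receives $V_i$, choose $x\in B\cap V_i$ with probability $(t-g(x))/(bt-e_B)$.
\item If $Z_B=2$ and the slots of $B$ receive $V_i$ and $V_j$, choose one of the $e_B$ edges between $B\cap V_i$ and $B\cap V_j$ uniformly at random.
\item If $Z_B=2$ and just one slot of $B$ receives a class, $V_i$ say, choose $x\in B\cap V_i$ with probability $g(x)/e_B$.
\end{itemize}
These are probability distributions because $\sum_{x\in B\cap V_i}g(x)=e_B$ for each $i$. If a denominator is zero, then the corresponding case has probability zero and we omit it. Note that, in both of the last two cases, a slot receiving $V_i$ is filled by $x\in B\cap V_i$ with probability $g(x)/e_B$.

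The chosen vertices form an $r$-clique $\mathbf K$. Give each $r$-clique $K$ the weight
\[
\omega(K)=t^2\,\E\big[N(N-1)\mathbf 1_{\{\mathbf K=K\}}\big].
\]
Let $xy$ be an edge with $x\in V_i$ and $y\in V_j$. Given all the variables $Z_B$, each ordered pair of distinct slots receives $(V_i,V_j)$ with probability $1/(N(N-1))$. Thus, if $x$ and $y$ lie in the same block $B$, the cliques containing $xy$ have total weight
\[
t^2\cdot 2\,\P(Z_B=2)\cdot\frac1{e_B}=1.
\]

Suppose instead that $x$ and $y$ lie in different blocks. For a vertex $v$ in a block $B$ of order $b$, define the random variable
\[
f(v)=\mathbf 1_{\{Z_B=1\}}\frac{t-g(v)}{bt-e_B}+2\cdot\mathbf 1_{\{Z_B=2\}}\frac{g(v)}{e_B}.
\]
By~\eqref{law}, $\E f(v)=(t-g(v))/t^2+g(v)/t^2=1/t$. This remains true when a term is omitted, as its numerator is then zero. The cliques containing $xy$ have total weight $t^2\,\E[f(x)f(y)]$, which equals $1$ by pairwise independence.
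\end{proof}

\begin{proof}[Proof of Theorem~\ref{holes}]
Suppose first that the holes cover $V(G)$. They then form a block structure with $g(x)=0$ and $e_B=0$ throughout. Let $t=n/(r+1)$. The numbers $b/t$, as $b$ runs over the orders of the holes, lie in $[0,1]$ and sum to $r+1$. Theorem~\ref{pairwise} with $k=r$ therefore gives the variables required by Lemma~\ref{assemble}.

In general, take an integer $s\geq r+1$ and replace each vertex of $G$ by $s$ copies, with the same adjacencies. Partition the copies of the vertices lying in no hole into sets with one vertex in each class, and turn these sets into holes of order~$1$. By the first case, the resulting graph has a fractional $K_r$-decomposition. Move the weight of each clique to the corresponding clique of $G$, and divide by $s^2$. At most $s$ of the $s^2$ copies of any edge were deleted, so every edge of $G$ now has weight in $[1-1/s,1]$. All the clique weights lie in $[0,1]$, so they converge along a subsequence as $s\to\infty$. The limit is a fractional $K_r$-decomposition of $G$.
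\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
For each block $B$ of order $b$, the three numbers in~\eqref{law} sum to $1$. The second is non-negative as $e_B\leq bt$, and the third is non-negative by~\eqref{count}. They therefore give a distribution, whose mean is $b/t$. These means sum to $n/t=r+5$, so the result follows from Lemmas~\ref{three} and~\ref{assemble}.
\end{proof}

For Theorem~\ref{joins} we use the symmetrisation of Motzkin and Straus~\cite{MS}. Symmetrisation has previously been applied to fractional clique packings by Balogh and Wigal~\cite{BW}.

\begin{proof}[Proof of Theorem~\ref{joins}]
Suppose that $G$ has no fractional $K_r$-decomposition. By Farkas' lemma, there is a function $w:E(G)\to\R$ with negative total under which every $r$-clique has non-negative total weight. By averaging, so does every clique with more than $r$ vertices. Let
\[
F(p)=\sum_{xy\in E(G)}w(xy)p_xp_y.
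\]
Consider the non-negative vectors $p$ which give total mass $(r+1)|U|/n$ to the vertex set $U$ of each graph in the join. Each such $p$ lies in $[0,1]^{V(G)}$ and has sum $r+1$. The constant vector among them has $F(p)<0$. Choose such a vector with $F(p)<0$ whose support is as small as possible.

If two vertices $x$ and $y$ in the support are not adjacent, then they belong to the same graph in the join, and $F$ is affine in the direction $\mathbf e_x-\mathbf e_y$. We could then move all the mass of one onto the other without increasing $F$, a contradiction. Hence the support of $p$ is a clique.

Theorem~\ref{pairwise} with $k=r$ gives a random subset $X$ of this clique which always has at least $r$ vertices and satisfies $\E F(X)=F(p)<0$. However, $F(X)$ is the weight of a clique with at least $r$ vertices, so it is never negative.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}\label{sharpholes}
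Let $r\geq3$, $b\geq1$ and $n=(r+1)b+2$. Let $n_1=n_2=b+1$ and $n_3=\ldots=n_{r+1}=b$. Then neither of the following has a fractional $K_r$-decomposition: the complete $r$-partite graph with classes of size $n$ and disjoint holes of orders $n_1,\ldots,n_{r+1}$, or the complete multipartite graph with parts of sizes $n_1,\ldots,n_{r+1}$.
\end{proposition}

\begin{proof}
In either graph, an $r$-clique avoids exactly one of the $r+1$ holes or parts, and has one vertex in each of the others. Given a fractional decomposition, let $T$ be its total weight and let $T_i$ be the weight of the cliques avoiding the $i$th hole or part. Counting the edges between the $i$th and the $j$th gives $\kappa n_in_j=T-T_i-T_j$, where $\kappa=r(r-1)$ in the first graph and $\kappa=1$ in the second. Hence $n_1n_2+n_3n_4=n_1n_3+n_2n_4$, whereas these two sides differ by~$1$.
\end{proof}

The next bound is a form of the edge count in~\cite{DHLP}. In the theory of point processes, inequalities of this kind are known as Yamada's condition (see~\cite{KLS}).

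\begin{proposition}\label{necessary}
Let $r\geq4$, and let $G$ be an $r$-partite graph with classes of size $n$, a block structure and a fractional $K_r$-decomposition. Then each block $B$, of order $b$ say, satisfies
\begin{equation}\label{nec}
r(r-3)e_B\geq 2rb(n-b)-2n^2.
\end{equation}
In particular, if $b=O(n/r)$ and $t=n/(r+5)$, then $e_B\geq 2t(b-t)-O(n^2/r^3)$.
\end{proposition}

\begin{proof}
Let $\omega$ be the decomposition and write $X_K=|V(K)\cap B|$ for each $r$-clique $K$. Each such clique has exactly one edge between any two classes, so
\[
\sum_K\omega(K)\leq n^2,\qquad
\sum_K\omega(K)X_K=r\big(e_B+b(n-b)\big),
\]
and
\[
\sum_K\omega(K)X_K(X_K-1)=r(r-1)e_B.
\]
As $X_K$ is an integer, $X_K(X_K-1)-2X_K+2=(X_K-1)(X_K-2)\geq0$. Multiplying by $\omega(K)$ and summing over $K$ gives~\eqref{nec}. The last assertion follows on dividing by $r(r-3)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
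Let $c=2\sqrt2-2$ and $t=n/(r+5)$. If $\hat\delta(G)\geq n-ct$, then each vertex $x$ in a block $B$ of order $b$ has $g(x)\geq b-ct$. Therefore
\[
e_B-2t(b-t)\geq b^2-(c+2)bt+2t^2=(b-\sqrt2\,t)^2\geq0,
\]
and Theorem~\ref{blocks} applies.

For the second assertion we follow~\cite{DHLP}, and may assume that $\e<1/2$. Let $r$ be large, let $m=\lfloor r/\sqrt2\rfloor$, and let $n=mb$ with $b$ large. Take $m$ blocks of order $b$. Between each pair of classes in each block, place a $g$-regular bipartite graph, where $g=b-\lfloor(c+\e)t\rfloor$. The resulting graph is $K_r$-divisible and has $\hat\delta\geq n-(c+\e)t$. Moreover,
\[
b=(\sqrt2+o(1))\frac nr\qquad\text{and}\qquad g=(2-\sqrt2-\e+o(1))\frac nr\leq t.
\]
As $e_B=bg$, the left side of~\eqref{nec} is $(c-\sqrt2\,\e+o(1))n^2$, while the right side is $(c+o(1))n^2$. Thus~\eqref{nec} fails, and there is no fractional $K_r$-decomposition.
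\end{proof}

\section{Limitations of our method and possible improvements}\label{sec:limits}

Our proofs solve a local problem in each block and then combine the solutions. The second step costs very little. For holes it is exactly optimal, and in Theorem~\ref{blocks} it only replaces $r$ by $r+5$, where we have not tried to optimise the constant $5$.

The limitation is in the first step. The condition $g(x)\leq t$ is what allows us to take at most two vertices from each block. Without it we would need triangles and larger cliques inside the blocks. Every graph has a block structure with a single block, so removing the condition altogether is the full problem raised in~\cite{DHLP}, which we have not solved. Nor do we obtain exact $K_r$-decompositions, since the reductions in~\cite{BKLOT,GKLMO} are stated for all graphs of a given minimum degree, rather than for a restricted family.

We nevertheless expect that small blocks are the worst case.

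\begin{conjecture}
For each $\e>0$ there is an $r_0$ such that the following holds for all $r\geq r_0$ and all $n$. Every $K_r$-divisible $r$-partite graph $G$ with classes of size $n$ and $\hat\delta(G)\geq(1-(2\sqrt2-2-\e)/r)n$ has a fractional $K_r$-decomposition.
\end{conjecture}

By Corollary~\ref{threshold}, a counterexample would have to lie outside the family of block constructions considered here.

\end{document}
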